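\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Amenable actions on separated graph $C^*$-algebras]{Amenable actions of groups\\ on separated graph $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara, Buss and Dalla Costa computed, for a free action of a group on a separated graph, the full crossed product of the full graph $C^*$-algebra and, in the finitely separated case, the reduced crossed product of the reduced one. We extend their theorem to weighted graphs that need not be finitely separated and to actions that are free only on a normal subgroup, and we determine exactly when the choice of crossed product matters.

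Every separated graph has a canonical partition into blocks. For an arbitrary action, we prove that the full and reduced crossed products agree if and only if the action is amenable, if and only if the stabilizer of every block is amenable. The same criterion holds for the full and for the reduced graph algebra. As a consequence we decide when the coactions induced by a labeling are normal, when they are maximal, and when one is the normalization of the other.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a group acts freely on a directed graph, the crossed product of the graph $C^*$-algebra is determined by the quotient graph. This goes back to Kumjian and Pask \cite{KP}, and Kaliszewski, Quigg and Raeburn \cite{KQR} explained it through duality for coactions. Graph algebras are nuclear, and in these theorems it makes no difference whether crossed products are full or reduced.

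The difference appears for the separated graphs $(E,C)$ of Ara and Goodearl \cite{AG}. Their algebras $C^*(E,C)$ are amalgamated free products of graph algebras and include the full $C^*$-algebras of free groups. If the graph is finitely separated there is also a reduced algebra $C^*_r(E,C)$. For a free action of $G$ on $(F,D)$, Ara, Buss and Dalla Costa \cite[Theorems 1.2 and 1.3]{ABD} proved that
\begin{equation}\label{eq:ABD}
\begin{aligned}
C^*(F,D)\rtimes G&\cong C^*(F/G,D/G)\otimes\K(\ell^2G),\\
C^*_r(F,D)\rtimes_r G&\cong C^*_r(F/G,D/G)\otimes\K(\ell^2G),
\end{aligned}
\end{equation}
the second formula under the hypothesis of finite separation. In dual terms, a labeling $c\colon E^1\to G$ induces a maximal coaction $\delta_c$ on $C^*(E,C)$ and a normal coaction $\delta_c^r$ on $C^*_r(E,C)$, whose crossed products are the algebras of the skew product graph. They observed that these actions need not be amenable, that $\delta_c$ need not be normal, and that $\delta_c^r$ need be neither maximal nor the normalization of $\delta_c$. They gave examples, but no criterion.

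The goal of this paper is to weaken the hypotheses of \eqref{eq:ABD} and to find the missing criteria. To dispense with finite separation we attach a reduced algebra $C^*_\omega(E,C)$ to every \emph{positive weight} $\omega$ on the edges (Definition~\ref{def:weight}). In the finitely separated case the uniform weight gives $C^*_r(E,C)$. A free action has an invariant positive weight as soon as the sets in $C$ are countable. Our first result contains \eqref{eq:ABD} as the case $N=\Gamma$.

\begin{theorem}\label{thm:duality}
Let $\Gamma$ act on a separated graph $(F,D)$, and let $N$ be a normal subgroup that acts freely. Put $G=\Gamma/N$ and $(E,C)=(F/N,D/N)$. Then
\[
C^*(F,D)\rtimes\Gamma\cong\big(C^*(E,C)\rtimes G\big)\otimes\K(\ell^2N).
\]
For every $\Gamma$-invariant positive weight $\omega$, this descends to an isomorphism
\[
C^*_\omega(F,D)\rtimes_r\Gamma\cong\big(C^*_\omega(E,C)\rtimes_r G\big)\otimes\K(\ell^2N).
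\]
\end{theorem}

This is an imprimitivity theorem with an elementary proof. It lets us transfer any action on a connected separated graph to an action on a tree.

Our main theorem needs one combinatorial notion. Let $\hat E$ be the double of $E$. For $e\in E^1$, let $[e]$ be the member of $C$ containing $e$, and put $[e^*]=\{e^*\}$. A path $a_1\cdots a_n$ in $\hat E$ is \emph{admissible} if $[a_j^*]\neq[a_{j+1}]$ for all $j<n$. An edge $a$ of $\hat E$ is \emph{active} if there is an admissible path $a_1\cdots a_n$, $n\geq1$, with $a_1=a$ and $|[a_n]|\geq2$. An edge $e\in E^1$ is \emph{balanced} if $e$ and $e^*$ are both active or both inactive. The \emph{blocks} of $(E,C)$ are the connected components that remain when the unbalanced edges are deleted.

\begin{theorem}\label{thm:main}
For any action of a group $G$ on a separated graph $(E,C)$, the following are equivalent:
\begin{enumerate}[\upshape(1)]
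\item the action on $C^*(E,C)$ is amenable;
\item $C^*(E,C)\rtimes G=C^*(E,C)\rtimes_rG$;
\item the stabilizer in $G$ of every block is amenable.
\end{enumerate}
If $\omega$ is a $G$-invariant positive weight, for instance the uniform weight on a finitely separated graph, they are also equivalent to:
\begin{enumerate}[\upshape(1)]\setcounter{enumi}{3}
\item the action on $C^*_\omega(E,C)$ is amenable;
\item $C^*_\omega(E,C)\rtimes G=C^*_\omega(E,C)\rtimes_rG$.
\end{enumerate}
\end{theorem}

Stabilizers are setwise, and equality of crossed products means that the canonical surjection is injective. Thus, in either line of \eqref{eq:ABD}, one crossed product may be replaced by the other precisely when (3) holds. The theorem assumes neither freeness of the action nor exactness of $G$, and it makes no countability assumption. For ordinary countable graphs, the equivalence of (1) and (3) amounts to a special case of a recent theorem of Christensen and Neshveyev \cite{CN}; see Example~\ref{ex:ordinary}.

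The substance of Theorem~\ref{thm:main} is that (2) and (5) each imply (3). Equality of the two crossed products is known to force amenability for exact groups acting on commutative algebras, but it does not do so for general actions of locally compact groups \cite{BEW}. For (5) we must produce a covariant representation that is reduced on the graph algebra but not on the crossed product. We build it from a free product factor on the universal covering tree and from Haagerup's positive definite functions. The cogrowth theorem of Grigorchuk and Cohen supplies a parameter for which both requirements hold. Haagerup's functions were used earlier to separate $C^*$-norms on free groups by Okayasu \cite{Ok}.

Blocks also govern the quotient map $\Lambda\colon C^*(E,C)\to C^*_r(E,C)$. Call a connected separated graph \emph{flat} if all sets of its separation are singletons. Call it \emph{dihedral} if it is a tree consisting of two two-element sets $X,Y\in C$, whose four edges end in leaves, and of a path from $s(X)$ to $s(Y)$, possibly trivial, whose edges have either orientation and are singletons of $C$. Call it \emph{elementary} if it is dihedral, or flat with cyclic (possibly trivial) fundamental group.

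\begin{theorem}\label{thm:nuclear}
For a separated graph $(E,C)$, the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $C^*(E,C)$ is nuclear;
\item $C^*(E,C)$ is exact;
\item every block is elementary.
\end{enumerate}
If $(E,C)$ is finitely separated, they are also equivalent to:
\begin{enumerate}[\upshape(1)]\setcounter{enumi}{3}
\item $C^*_r(E,C)$ is nuclear;
\item $\Lambda$ is an isomorphism.
\end{enumerate}
\end{theorem}

For countable graphs, the equivalence of (1), (2) and (5) was stated by Duncan \cite{Du}, with an algorithm based on reversing edges, in answer to \cite[Problem~7.2]{AG}. The arXiv version of that paper asserts that exactness excludes two non-singleton sets of $C$ at one vertex, which overlooks dihedral graphs. We need the exact list, so we give an independent proof. Lolk \cite{Lo1,Lo2} studied related questions, chiefly for the tame quotients of $C^*(E,C)$. Our use of admissible paths, choices and reoriented edges is indebted to these works.

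Together these theorems settle the questions about coactions.

\begin{corollary}\label{cor:coactions}
Let $c\colon E^1\to G$ be a labeling of a separated graph $(E,C)$.
\begin{enumerate}[\upshape(1)]
\item The coaction $\delta_c$ is normal if and only if $c(\pi_1(K))$ is amenable for every block $K$.
\item For every positive weight $\omega$, the coaction $\delta_c$ descends to a normal coaction $\delta_c^\omega$ on $C^*_\omega(E,C)$, and
\[
C^*_\omega(E,C)\rtimes_{\delta_c^\omega}G\cong C^*_\omega(E\times_cG,C\times_cG).
\]
The coaction $\delta^\omega_c$ is maximal if and only if $\delta_c$ is normal.
\item If $(E,C)$ is finitely separated, then $\Lambda$ makes $\delta_c^r$ the normalization of $\delta_c$ if and only if every block $K$ is either elementary, or flat with $c$ injective on $\pi_1(K)$.
\end{enumerate}
\end{corollary}

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:weights} introduces the weighted algebras and proves Theorem~\ref{thm:duality}. Section~\ref{sec:blocks} describes the blocks and shows that amenable block stabilizers give an amenable action. Section~\ref{sec:trees} studies separated trees, and Section~\ref{sec:wc} completes the proof of Theorem~\ref{thm:main}. Finally, Section~\ref{sec:compare} proves Theorem~\ref{thm:nuclear} and Corollary~\ref{cor:coactions} and gives some examples.

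\section{Preliminaries}\label{sec:prelim}

\subsection{Separated graphs}
We follow the conventions of \cite{ABD}. Groups are discrete and paths are composed from left to right. A separated graph is a directed graph $E$ together with $C=\bigsqcup_vC_v$, where $C_v$ is a partition of $s^{-1}(v)$ into nonempty sets. We write $s(X)=v$ for $X\in C_v$. The algebra $C^*(E,C)$ is universal for mutually orthogonal projections $P_v$ and partial isometries $S_e=P_{s(e)}S_eP_{r(e)}$ such that
\[
S_e^*S_f=\delta_{e,f}P_{r(e)}\quad(e,f\in X\in C),\qquad
\sum_{e\in X}S_eS_e^*=P_{s(X)}\quad(X\in C\text{ finite}).
\]
The generators generate a dense $*$-subalgebra $L(E,C)$. We put $S_{e^*}=S_e^*$ and write $S_\mu$ for the product along a path $\mu$ in $\hat E$, with $S_v=P_v$. When the separation is understood we write $C^*(E)$ and $L(E)$. Connectedness, trees, leaves and fundamental groups refer to the underlying undirected graph.

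The sets $[a]$ with $a\in\hat E^1$ and $s(a)=v$ are the \emph{directions} at $v$. A direction with at least two elements is a \emph{choice}; it necessarily belongs to $C$. Whether $a$ is active depends only on $[a]$, and
\begin{equation}\label{eq:rule}
a\text{ is active}\iff[a]\text{ is a choice, or }r(a)\text{ has an active direction}\neq[a^*].
\end{equation}
A \emph{core} is a connected separated graph with at least one edge in which every edge of the double is active.

An action on $(E,C)$ is an action by graph automorphisms that permute $C$. It is \emph{free} if it is free on vertices. The quotient map of a free action is a covering that maps directions bijectively onto directions, so it preserves and reflects admissibility and activity. In particular this applies to the universal cover $T$ of a connected separated graph $K$, with the lifted separation and the action of $\pi_1(K)$. Thus $T$ is flat, or a core, exactly when $K$ is. Moreover $T$ is dihedral exactly when $K$ is, because every automorphism of a finite directed tree fixes a vertex.

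\subsection{Crossed products and amenability}
Let $G$ act on a $C^*$-algebra $A$, and let $Z$ be the center of $A^{**}$. The action is \emph{amenable} if there is an equivariant conditional expectation $\ell^\infty(G,Z)\to Z$, where $(g\cdot f)(h)=\alpha_g(f(g^{-1}h))$. Amenability passes to equivariant quotients \cite[Proposition 3.7]{OS}. It implies \emph{weak containment}, that is, $A\rtimes G=A\rtimes_rG$ \cite[Proposition 4.8]{AD}.

Weak containment passes to subgroups, and to corners $QAQ$ by invariant multiplier projections. Indeed, in both cases the smaller full and reduced crossed products embed in the larger ones. Estimating in a regular representation gives, for finite sums,
\begin{equation}\label{eq:dom}
\Big\|\sum_gx_gu_g\Big\|_{A\rtimes_rG}\leq\Big\|\sum_g\|x_g\|\lambda_g\Big\|_{C^*_r(G)}.
\end{equation}

\begin{lemma}\label{lem:kesten}
Suppose that $A\rtimes G=A\rtimes_rG$. Let $H\leq G$, and let $\psi$ be a state on $A\rtimes G$ such that $\sup\{|\psi(xu_g)|:x\in A,\ \|x\|\leq1\}=1$ for every $g\in H$. Then $H$ is amenable.
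\end{lemma}

\begin{proof}
Let $S\subseteq H$ be finite, and choose contractions $x_g$ with $\psi(x_gu_g)$ close to $1$. Then \eqref{eq:dom} gives $|S|\leq\|\sum_{g\in S}\lambda_g\|$. This is Kesten's criterion for amenability.
\end{proof}

\subsection{Free groups and free products}
Let $\F$ be a free group of finite rank $k\geq2$, and let $\Sigma_n$ be the set of elements of word length $n$. We use the following results.
\begin{enumerate}[(F1)]
\item For $0<\rho<1$ the function $\gamma\mapsto\rho^{|\gamma|}$ is positive definite on $\F$. Moreover $\|\sum_{\gamma\in\Sigma_n}\lambda_\gamma\|\leq(n+1)|\Sigma_n|^{1/2}$ \cite{Ha}.
\item If $N\lhd\F$ and $\F/N$ is not amenable, then $\limsup_n|N\cap\Sigma_n|^{1/n}<2k-1$ \cite{Gr,Co}.
\item A square-summable positive definite function on a discrete group has the form $\langle\lambda(\cdot)\eta,\eta\rangle$ \cite[Theorem 13.8.6]{Di}.
\item A group that acts on a tree without inversions and fixes no vertex, end or pair of ends contains a nonabelian free subgroup acting freely \cite{PV}.
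\item Let $M_1,M_2$ be von Neumann algebras with faithful normal tracial states, with $\dim M_1\geq2$ and $\dim M_2\geq3$. Their free product is the direct sum of a multi-matrix algebra, possibly zero, and a $\mathrm{II}_1$ factor. This factor is full when the preduals are separable \cite[Theorem 4.1]{Ue}. Passing to separable subalgebras of $M_1$ and $M_2$, one sees that the free product is never injective.
\end{enumerate}
We also use the usual permanence properties of nuclearity and exactness, and the fact that the full $C^*$-algebra of a nonabelian free group is not exact \cite{BO}.

\section{Weighted separated graph $C^*$-algebras}\label{sec:weights}

\subsection{Weights and reduced words}

\begin{definition}\label{def:weight}
A \emph{weight} on $(E,C)$ is a function $\omega\colon E^1\to[0,1]$ such that $\sum_{e\in X}\omega(e)\leq1$ for all $X\in C$, with equality when $X$ is finite. It is \emph{positive} if it never vanishes. The \emph{uniform weight} is $\omega(e)=1/|[e]|$, where $1/\infty=0$.
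\end{definition}

A weight on a graph lifts to any covering, and an invariant weight descends to the quotient by a free action. We denote all these weights by the same letter.

For $X\in C$ let $E_X$ be the ordinary graph with vertex set $E^0$ and edge set $X$. Consider the random path that leaves $s(X)$ along $e$ with probability $\omega(e)$, and stops with the remaining probability or on reaching a sink. This defines a probability measure on the boundary paths of $E_X$ starting at each vertex. Compose the usual faithful expectation of $C^*(E_X)$ onto its diagonal with integration against these measures. We obtain a conditional expectation
\[
P^X\colon C^*(E_X)\to C_0(E^0),\qquad P^X(S_\mu S_\nu^*)=\delta_{\mu,\nu}\,\omega(\mu)P_{s(\mu)},
\]
where $\omega(\mu)$ is the product of the weights along $\mu$. If $\omega$ is positive, the measures have full support and $P^X$ is faithful.

The algebra $C^*(E,C)$ is the free product of the algebras $C^*(E_X)$ amalgamated over $C_0(E^0)$ \cite[Proposition 3.1]{AG}. Voiculescu's construction, recalled in \cite[Section 3]{AG}, gives a conditional expectation $P\colon C^*(E,C)\to C_0(E^0)$ that extends each $P^X$ and vanishes on alternating products of elements of the kernels $\ker P^X$.

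For positive $\omega$ we define $C^*_\omega(E,C)$ to be the corresponding reduced amalgamated free product. Its expectation is faithful by \cite[Theorem 2.1]{Iv}. Hence the quotient map $\Lambda\colon C^*(E,C)\to C^*_\omega(E,C)$ has kernel $\{x:P(x^*x)=0\}$. The uniform weight on a finitely separated graph gives $C^*_r(E,C)$.

For $X\in C_v$ let $\D_X$ be the span of $P_v$ and the projections $S_eS_e^*$, $e\in X$. Put $\D_X^\circ=\D_X\cap\ker P$. This space is nonzero exactly when $X$ is a choice, and has dimension at least $2$ when $|X|\geq3$. There are two kinds of \emph{letters}:
\begin{itemize}
\item the elements $S_a$, $a\in\hat E^1$, with initial direction $[a]$ and final direction $[a^*]$;
\item the nonzero elements of $\D_X^\circ$, with initial and final direction $X$.
\end{itemize}
A \emph{reduced word} is a product $x_1\cdots x_n$ of $n\geq1$ letters in which the final direction of $x_j$ and the initial direction of $x_{j+1}$ are different directions at the same vertex.

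\begin{lemma}\label{lem:words}
Let $\omega$ be a weight on $(E,C)$.
\begin{enumerate}[\upshape(1)]
\item The vertex projections and the reduced words span $L(E,C)$, and $P$ vanishes on every reduced word.
\item If $w,w'$ are reduced words, then $P(w^*w')=0$ unless they have the same length and corresponding letters have the same initial and final directions. If $\omega$ is positive, then $P(w^*w)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,x'$ be letters with the same initial direction. Then $x^*x'$ is one of $S_eS_e^*$, $S_e^*S_f$, $S_e^*b$, $b^*S_e$, $b^*b'$, where $e,f\in X$ and $b,b'\in\D_X^\circ$ for some $X$. In each case
\begin{equation}\label{eq:letters}
x^*x'=\kappa P_v+y,
\end{equation}
where $y$ is a scalar multiple of a letter leading from the final direction of $x$ to that of $x'$. The scalar $\kappa$ vanishes unless these two directions agree. It is positive if $x=x'$ and $\omega$ is positive. By \eqref{eq:letters}, a nonzero product of letters that is not reduced is a combination of shorter products. This proves the first half of (1).

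Cut a reduced word into maximal segments whose letters come from a single $X\in C$. Within such a segment, a letter $S_e^*$ or $b\in\D_X^\circ$ can only be followed by a letter $S_f^*$. The segment is therefore either $S_\mu S_\nu^*$ with $\mu\neq\nu$, or $S_\mu bS_\nu^*$, where $\mu,\nu$ are paths in $E_X$. Both lie in $\ker P^X$, so $P$ vanishes on the word.

For (2), write $w=xw_1$ and $w'=x'w_1'$, where the tails may be vertex projections. If $x$ and $x'$ have different initial directions, then $w^*w'$ is zero or reduced. Otherwise \eqref{eq:letters} shows that $w^*w'$ is the sum of $\kappa w_1^*w_1'$ and a multiple of a reduced word. Now use (1) and induction.
\end{proof}

Part (1) determines $P$. Consequently $P$ is equivariant for automorphisms that preserve $\omega$, and these act on $C^*_\omega(E,C)$ when $\omega$ is positive.

\subsection{Duality theorems}
We keep the notation of Theorem~\ref{thm:duality} and denote images in $E$ and $G$ by a bar. Choose $V\subseteq F^0$ meeting each $N$-orbit exactly once, and put
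\[
B=C^*(E,C)\rtimes G,\qquad \tilde B=C^*(F,D)\rtimes\Gamma,\qquad q=\sum_{v\in V}P_v\in\mathcal M(\tilde B).
\]
A pair $(\mu,\gamma)$, with $\mu$ a path in $\hat F$ and $\gamma\in\Gamma$, is \emph{based} if $s(\mu)$ and $\gamma^{-1}r(\mu)$ lie in $V$.

\begin{proposition}\label{prop:Xi}
There is an isomorphism $\Xi\colon B\to q\tilde Bq$ with $\Xi(S_{\bar\mu}u_{\bar\gamma})=S_\mu u_\gamma$ for all based pairs. For a $\Gamma$-invariant positive weight $\omega$, it descends to an isomorphism $C^*_\omega(E,C)\rtimes_rG\cong q(C^*_\omega(F,D)\rtimes_r\Gamma)q$.
\end{proposition}

\begin{proof}
The monomials $S_\mu u_\gamma$ of based pairs span a dense subspace of $q\tilde Bq$. Since $N$ acts freely, every pair $(\sigma,g)$, with $\sigma$ a path in $\hat E$ and $g\in G$, has exactly one based lift. Write $m(\sigma,g)$ for its monomial. Uniqueness of lifts gives $m(\sigma,g)^*=m(g^{-1}\sigma^*,g^{-1})$ and
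\[
m(\sigma,g)\,m(\sigma',h)=m(\sigma\,(g\sigma'),gh)\quad\text{if }r(\sigma)=gs(\sigma'),
\]
while this product is zero otherwise. The lifts starting in $V$ of the edges of $X\in C$ form a single member of $D$. Therefore the elements $m(v,1)$ and $m(e,1)$ satisfy the relations of $C^*(E,C)$. The strictly convergent sums $\sum_vm(v,g)$ form a unitary representation of $G$ in $\mathcal M(q\tilde Bq)$ that implements the action. We obtain a surjection $\Xi$ as in the statement.

Let $e_{v,w}$ be the matrix units on $\ell^2F^0$, and let $\ell$ be the permutation representation of $\Gamma$ on that space. The assignments
\[
P_v\mapsto P_{\bar v}\otimes e_{v,v},\qquad S_f\mapsto S_{\bar f}\otimes e_{s(f),r(f)},\qquad u_\gamma\mapsto u_{\bar\gamma}\otimes\ell_\gamma
\]
are covariant, and they define a homomorphism $\Upsilon\colon\tilde B\to B\otimes\K(\ell^2F^0)$. Checking on monomials, we find $\Upsilon\Xi(P_{\bar v}xP_{\bar w})=P_{\bar v}xP_{\bar w}\otimes e_{v,w}$ for $x\in B$ and $v,w\in V$. Hence $\Xi$ is injective.

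Consider on both crossed products the expectation $xu_g\mapsto\delta_{g,1}P(x)$. If $w$ is a reduced word, then $\Xi(wu_g)=\tilde wu_\gamma$ with $\tilde w$ reduced, so both expectations vanish. Also $\Xi(P_{\bar v}u_g)=P_vu_\gamma$ for $v\in V$, with $\gamma=1$ exactly when $g=1$. So $\Xi$ intertwines the two expectations. These descend to faithful expectations on the reduced crossed products of the weighted algebras, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
The projections $u_nqu_n^*$, $n\in N$, are orthogonal and sum strictly to $1$. The matrix units $u_nqu_m^*$ thus identify $\tilde B$ with $q\tilde Bq\otimes\K(\ell^2N)$, and likewise in the reduced case. Apply Proposition~\ref{prop:Xi}.
\end{proof}

Recall that the skew product $E\times_cG$ has vertices $E^0\times G$ and edges $E^1\times G$, with $s(e,g)=(s(e),g)$ and $r(e,g)=(r(e),gc(e))$. It is separated by the sets $X\times\{g\}$, and $G$ acts on it by left translation. The coaction $\delta_c$ is given by $\delta_c(P_v)=P_v\otimes1$ and $\delta_c(S_e)=S_e\otimes c(e)$. By \cite[Theorems 3.18 and 3.19]{ABD}, it is maximal and there is an equivariant isomorphism
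\begin{equation}\label{eq:skew}
C^*(E\times_cG,C\times_cG)\cong C^*(E,C)\rtimes_{\delta_c}G.
\end{equation}
This isomorphism sends $S_\mu$, for a path $\mu$ starting at $(v,g)$, to $j_G(\chi_{g^{-1}})j(S_{\bar\mu})$.

\begin{proposition}\label{prop:coaction}
For a positive weight $\omega$, the coaction $\delta_c$ descends to a normal coaction $\delta_c^\omega$ on $C^*_\omega(E,C)$, and \eqref{eq:skew} descends to the weighted algebras.
\end{proposition}

\begin{proof}
Reduced words are homogeneous for $\delta_c$, so Lemma~\ref{lem:words} gives $(P\otimes\id)\delta_c=P(\cdot)\otimes1$. Also $P(x^*x)=0$ implies $P(xx^*)=0$. Under these two conditions, \cite[Lemma 4.21]{ABD} says that $\delta_c$ descends to a normal coaction on $C^*(E,C)/\ker\Lambda$, whose crossed product is the quotient of $C^*(E,C)\rtimes_{\delta_c}G$ by the null ideal of the expectation $P\rtimes G$. The isomorphism \eqref{eq:skew} sends a reduced word to $j_G(\chi_{g^{-1}})j(w)$ with $w$ reduced. It therefore intertwines the expectations and matches their null ideals.
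\end{proof}

\section{The blocks of a separated graph}\label{sec:blocks}

\subsection{The structure of blocks}
Let $W$ be the ordinary directed graph with
\[
W^0=E^0,\qquad W^1=\{a\in\hat E^1:a\text{ is active and }a^*\text{ is not}\}.
\]
Every unbalanced edge occurs in $W$ with exactly one orientation. A vertex that emits an edge of $W$ is a \emph{transit vertex}. A block containing no transit vertex is \emph{terminal}.

\begin{lemma}\label{lem:blocks}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item Every $X\in C$ consists only of balanced or only of unbalanced edges. With the inherited separation, each block is flat or a core.
\item A transit vertex is a block with no edges, and $\{P_v,S_a:v\in W^0,\ a\in W^1\}$ is a Cuntz--Krieger $W$-family.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $X$ is a choice, every $e\in X$ is active. By \eqref{eq:rule}, $e^*$ is active exactly when $s(X)$ has an active direction other than $X$. This condition does not depend on $e$.

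If $a$ and $a^*$ are both inactive, then \eqref{eq:rule} shows that neither endpoint of $a$ has an active direction. So the edges of a block are all inactive or all active. In the first case the block is flat. In the second, let $a_1\cdots a_n$ be admissible, with $a_1$ in the block and $[a_n]$ a choice. Every $a_j$ is active. Since $a_1^*$ is active, \eqref{eq:rule} shows successively that $a_2^*,\dots,a_n^*$ are active. The path thus lies in the block, which is therefore a core.

(2) Let $a\in W^1$ and $v=s(a)$. Since $a^*$ is inactive, $[a^*]$ is a singleton and $[a]$ is the only active direction at $v$. By (1), $[a]\subseteq W^1$. If $s(b)=v$ and $b\notin[a]$, then $b$ is inactive, while $b^*$ is active by \eqref{eq:rule}. Thus no balanced edge meets $v$, and the edges of $W$ leaving $v$ are exactly those in $[a]$. If $[a]\in C$, the Cuntz--Krieger relations at $v$ are among the defining relations. Otherwise $a=e^*$ with $\{e\}\in C$, and then $S_a^*S_a=P_{r(a)}$ and $S_aS_a^*=P_v$.
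\end{proof}

For a block $K$, put $P_K=\sum_{v\in K^0}P_v$, a multiplier projection.

\begin{lemma}\label{lem:corner}
For each block $K$ the natural map $C^*(K)\to C^*(E,C)$ is injective. The algebra $C^*(E,C)$ is the closed span of the elements $S_\mu xS_\nu^*$, where $\mu,\nu$ are paths in $W$ and $x\in C^*(K)$ for some block $K$. If $K$ is terminal, then
\[
P_KC^*(E,C)P_K=C^*(K),\qquad P_KC^*_\omega(E,C)P_K=C^*_\omega(K)
\]
for every positive weight $\omega$, and $P_KC^*(E,C)P_{K'}=0$ for every other terminal block $K'$.
\end{lemma}

\begin{proof}
For a transit vertex $v$ we have $C^*(K)=\C P_v$, and $P_v\neq0$. Let $K$ be terminal, and let $C^*(K)$ act on $\bigoplus_{v\in K^0}H_v$. Form $\bigoplus_\mu H_{r(\mu)}$, where $\mu$ runs over the finite paths in $W$ ending in $K$. Let $P_v$ project onto the summands with $s(\mu)=v$, and let $S_a$, for $a\in W^1$, prefix $a$ to $\mu$. Let the edges of $K$ act as given on the summands of trivial paths, and let the other balanced edges act as zero. By Lemma~\ref{lem:blocks} this is a representation of $C^*(E,C)$. Its compression by $P_K$ is the given representation, and injectivity follows.

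If $x\in C^*(K)$ and $a\in W^1$, then $xS_a$ is zero for terminal $K$ and is a multiple of $S_a$ otherwise. With the Cuntz--Krieger relations for $W$, this shows that the indicated span is a $*$-algebra. It contains the generators. For terminal $K$ we have $P_KS_\mu=0$ whenever $\mu$ is nontrivial, which gives the assertions on the full algebra. By Lemma~\ref{lem:words}, $P$ restricts to the expectation of $C^*(K)$. This gives the assertion on the weighted algebra.
\end{proof}

\subsection{Amenable stabilizers}
The next proposition is in the spirit of the theorem of Ozawa and Suzuki \cite{OS} that the Pimsner construction preserves amenability. We give a direct proof.

\begin{proposition}\label{prop:amenable}
If $G$ acts on $(E,C)$ and every block has amenable stabilizer, then the action on $C^*(E,C)$ is amenable.
\end{proposition}

\begin{proof}
Let $M=C^*(E,C)^{**}$, with center $Z$. For one block in each orbit, choose a mean on $G$ that is left invariant under its stabilizer. Translating, we get means $m_K$ with $m_{gK}=g\cdot m_K$ for all $g$ and $K$. Define
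\[
\Psi\colon\ell^\infty(G,Z)\to M,\qquad\Psi(f)=\sum_K\Big(\int f\,dm_K\Big)P_K,
\]
where the integrals are defined by duality with $Z_*$. Put $q_0=1-\sum_{a\in W^1}S_aS_a^*$ and
\[
R\colon M\to M,\qquad R(x)=\sum_{a\in W^1}S_axS_a^*+q_0xq_0 .
\]
Both maps are unital, completely positive, equivariant and $Z$-linear, and $R$ is normal.

Let $M_0$ be the commutant in $M$ of the $P_v$ and of the $S_e,S_e^*$ with $e$ balanced. The range of $\Psi$ lies in $M_0$. Each $S_axS_a^*$ is supported under the projection of a transit vertex, so it belongs to $M_0$. Hence $q_0\in M_0$ and $R(M_0)\subseteq M_0$.

Define $\Theta(f)$ as the ultraweak limit of $\frac1n\sum_{j=1}^nR^j(\Psi(f))$ along a fixed free ultrafilter. The element $y=\Theta(f)$ lies in $M_0$ and satisfies $R(y)=y$. For $a\in W^1$ we get
\[
yS_a=R(y)S_a=S_ayP_{r(a)}=S_ay,
\]
and the same holds for $y^*$. So $y$ commutes with all generators and their adjoints, that is, $y\in Z$. Thus $\Theta$ is an equivariant conditional expectation onto $Z$.
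\end{proof}

\section{Separated trees}\label{sec:trees}

\subsection{Pruning and branches}
Let $T$ be a separated tree and $T_0$ a subtree. An edge $e$ \emph{points towards} $T_0$ if $r(e)$ is closer to $T_0$ than $s(e)$ is. Each vertex emits at most one such edge. For every set $X$ of the separation, choose a nonempty subset $X'\subseteq X$ containing all edges of $X$ that lie in $T_0$ or point towards it. Let $T'$ be the component containing $T_0$ of the graph with edge set $\bigcup X'$, separated by the sets $X'$. We call $T'$ a \emph{pruning} of $T$ around $T_0$.

\begin{lemma}\label{lem:prune}
There is a surjection $C^*(T)\to C^*(T')$ that fixes the generators in $T'$ and kills the others. If $T$ is a core and $|X'|\geq2$ for every choice $X$, then $T'$ is a core.
\end{lemma}

\begin{proof}
Every edge $e$ with $r(e)\in T'$ belongs to $T'$. Indeed, either $e$ lies in $T_0$ or points towards it, or $e$ is the last edge of the geodesic from $T_0$ to $r(e)$. Also $X\cap T'=X'$ when $s(X)\in T'$. These two facts show that the relations of $C^*(T)$ are respected.

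Now take a shortest admissible path in $T$ that starts with a given edge of $\hat T'$ and ends in a choice. All its edges except the last have singleton directions, so they stay in $T'$ by the same two facts. The last edge can be taken in $X'$.
\end{proof}

Suppose now that $T$ is a core. A vertex is \emph{inner} if it has at least two directions. If $[a]$ is the only direction at a vertex, then \eqref{eq:rule} applied to $a^*$ shows that $[a^*]$ is a choice. Then $[a]$ is a singleton and the vertex is a leaf. The source of any choice is inner. So the inner vertices span a nonempty subtree.

The \emph{branch} of a direction $d$ at $v$ is the union of the geodesics that leave $v$ through an edge in $d$.

\begin{lemma}\label{lem:branches}
Let $T$ be a separated tree that is a non-dihedral core, with a positive weight $\omega$, and let $v$ be an inner vertex. The directions at $v$ can be split into two nonempty sets with the following property. If $T_1,T_2$ are the unions of the corresponding branches, then the images $L_i$ of $P_vL(T_i)P_v$ in $C^*_\omega(T)$ satisfy $\dim L_1\geq2$ and $\dim L_2\geq3$. Moreover, $L_1$ and $L_2$ are free with respect to $P$ and generate $P_vC^*_\omega(T)P_v$.
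\end{lemma}

\begin{proof}
For any splitting, $L_i$ is spanned by $P_v$ and the reduced words from $v$ to $v$ in $T_i$. These words begin and end in directions of $T_i$, so alternating products of them are reduced. This proves freeness. Since $T$ is a tree, every reduced word from $v$ to $v$ can be cut at its visits to $v$ into words lying in single branches. This proves generation.

Fix a direction $d$ at $v$. Consider the pairs $(\sigma,X)$ where $X$ is a choice and $\sigma$ is a path, possibly trivial, such that $\sigma e$ is admissible and starts in $d$ for $e\in X$. There is at least one pair, since $d$ is active. Each pair gives reduced words $S_\sigma bS_\sigma^*$, with $0\neq b\in\D_X^\circ$. By Lemma~\ref{lem:words} these words are nonzero, and those of different pairs are orthogonal. So the algebra of the branch has dimension at least $2$.

Suppose that its dimension is exactly $2$. Then there is only one pair $(\sigma,X)$, and $|X|=2$. In particular $\sigma$ traverses no edge of a choice forwards. All directions are active, so uniqueness also shows that the vertices of $\sigma$ other than $v$, and the ranges of the edges of $X$, have no directions besides those met along the paths $\sigma e$. Finally, suppose $\sigma=\sigma_1f^*\sigma_2$ with $[f]$ a choice. Put $y=S_{\sigma_2}bS_{\sigma_2}^*$ and take $0\neq b'\in\D_{[f]}^\circ$. Then
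\[
S_{\sigma_1}S_f^*\,y\,b'\,y\,S_fS_{\sigma_1}^*
\]
is a reduced word longer than $S_\sigma bS_\sigma^*$, contrary to the dimension assumption. Hence the branch is a path of singleton edges followed by a two-element choice ending in leaves.

If $v$ has exactly two directions, the two branches cannot both have this form, because $T$ is not dihedral. If $v$ has at least three directions, put at least two of them in $T_2$.
\end{proof}

\subsection{The von Neumann algebra of a tree}
Let $T$ be a separated tree with a positive weight $\omega$. There is a function $t\colon T^0\to(0,\infty)$, unique up to a scalar, such that $t(r(e))=\omega(e)t(s(e))$ for all edges $e$. Define
\[
\tau(x)=\sum_vt(v)P(x)(v),\qquad x\in L(T).
\]
If $x$ is a vertex projection or a reduced word, Lemma~\ref{lem:words} shows that $\tau(S_ex)$ and $\tau(xS_e)$ both vanish unless $x=S_e^*$. In that case they equal $\omega(e)t(s(e))$ and $t(r(e))$, which agree. So $\tau$ is a positive trace on $L(T)$.

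Its GNS representation is the direct sum of those of the states $P(\cdot)(v)$, so it is a faithful representation of $C^*_\omega(T)$. Let $M$ be the von Neumann algebra it generates. Then $\tau$ extends to a faithful normal semifinite trace on $M$. An automorphism $\gamma$ of $T$ that preserves the separation and $\omega$ multiplies $t$ by a constant. It therefore induces an automorphism $\alpha_\gamma$ of $M$ that scales $\tau$.

\begin{proposition}\label{prop:factor}
Suppose that $T$ is flat or a non-dihedral core. There are a vertex $v$ and a nonzero projection $p\leq P_v$ in $M$ such that $\alpha_\gamma(p)$ is equivalent to $p$ whenever $\alpha_\gamma$ preserves $\tau$. In the case of a core, $M$ is not injective.
\end{proposition}

\begin{proof}
If $T$ is flat, all vertex projections are equivalent, and we take $p=P_v$.

Let $T$ be a core. By Lemma~\ref{lem:branches} and (F5), for each inner vertex $v$ the algebra $P_vMP_v$ is the direct sum of a multi-matrix algebra and a $\mathrm{II}_1$ factor, and it is not injective. Let $z_v$ be the central support in $M$ of the unit of this factor. Then $z_vM$ is a factor of type $\mathrm{II}$.

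Let $e$ be an edge whose endpoints are both inner. Since $P_{r(e)}\precsim P_{s(e)}$, we have $z_{r(e)}P_{s(e)}\neq0$. So $z_{r(e)}P_{s(e)}MP_{s(e)}$ is a $\mathrm{II}_1$ summand of $P_{s(e)}MP_{s(e)}$. There is only one such summand, hence $z_{r(e)}=z_{s(e)}$. The inner vertices span a subtree, so $z=z_v$ is independent of $v$. It is therefore fixed by every $\alpha_\gamma$.

Put $p=zP_v$ for an inner vertex $v$. If $\alpha_\gamma$ preserves $\tau$, then $p$ and $\alpha_\gamma(p)$ are projections of the same finite trace in the factor $zM$, so they are equivalent.
\end{proof}

\subsection{Free subgroups with nonamenable image}

\begin{lemma}\label{lem:schottky}
Let $\Gamma$ act on a directed tree $T$ with amenable vertex stabilizers. Let $N\lhd\Gamma$ be such that $\Gamma/N$ is not amenable. Then $\Gamma$ has a finitely generated free subgroup that acts freely on $T$ and has nonamenable image in $\Gamma/N$.
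\end{lemma}

\begin{proof}
The stabilizer of an end is amenable: it has a homomorphism to $\Z$ whose kernel is an increasing union of subgroups of vertex stabilizers. Since $\Gamma$ is not amenable, it fixes no vertex, end or pair of ends. By (F4) it contains a free group $L$ of rank two acting freely. If $L\cap N$ is trivial we are done.

Otherwise $L\cap N$ is a nonabelian free group acting freely. It contains an infinite set $\mathcal H$ of hyperbolic elements whose pairs of fixed ends are pairwise disjoint. Write $x^+$ and $x^-$ for the attracting and repelling ends of $x$. Choose $h_1,\dots,h_k\in\Gamma$ whose images generate a nonamenable group. Choose $2k$ distinct elements $x_i,y_i\in\mathcal H$ with $h_iy_i^+\neq x_i^-$. Then choose $2k$ disjoint half-trees $H_i^+\ni x_i^+$ and $H_i^-\ni y_i^-$ whose union misses a vertex.

For large $n$, the element $y_i^n$ maps $T\setminus H_i^-$ into any prescribed half-tree around $y_i^+$. Likewise $x_i^n$ maps the complement of any prescribed half-tree around $x_i^-$ into $H_i^+$. Since $h_iy_i^+\neq x_i^-$, for large $n$ the elements $\gamma_i=x_i^nh_iy_i^n$ satisfy
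\[
\gamma_i(T\setminus H_i^-)\subseteq H_i^+,\qquad\gamma_i^{-1}(T\setminus H_i^+)\subseteq H_i^-.
\]
Hence every nontrivial cyclically reduced word in the $\gamma_i$ maps some half-tree properly into itself, and so fixes no vertex. The $\gamma_i$ thus generate a free group that acts freely, and $\gamma_iN=h_iN$.
\end{proof}

\section{Weak containment}\label{sec:wc}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:amenable} gives (3)$\Rightarrow$(1). The implications (1)$\Rightarrow$(2) and (1)$\Rightarrow$(4)$\Rightarrow$(5) were recalled in Section~\ref{sec:prelim}. We now assume (2) or (5) and prove (3).

\smallskip
\emph{Step 1: vertex stabilizers are amenable.}
Let $P$ be the expectation of the uniform weight in case (2), and that of $\omega$ in case (5). For a vertex $v$, the state $P(\cdot)(v)$ is invariant under the stabilizer $G_v$. We therefore get a state $\psi$ on the full crossed product by setting $\psi(xu_g)=P(x)(v)$ for $g\in G_v$ and $\psi(xu_g)=0$ otherwise. Since $\psi(P_vu_g)=1$ for $g\in G_v$, Lemma~\ref{lem:kesten} shows that $G_v$ is amenable. This proves (3) for the blocks that are transit vertices.

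\smallskip
\emph{Step 2: passage to a tree.}
Let $K$ be a terminal block. By Lemma~\ref{lem:corner}, weak containment passes to the action of its stabilizer on $C^*(K)$ in case (2), and on $C^*_\omega(K)$ in case (5). So we may assume that $E=K$ is flat or a core, and we must show that $G$ is amenable. Suppose that it is not.

Let $T$ be the universal cover of $K$. Let $\Gamma$ be the group of pairs consisting of an element $g\in G$ and a lift to $T$ of the automorphism by which $g$ acts. Then $N=\pi_1(K)$ is normal in $\Gamma$ and acts freely, with $T/N=K$ and $\Gamma/N=G$. The vertex stabilizers of $\Gamma$ embed in those of $G$, so they are amenable. Let $\Gamma_1\leq\Gamma$ be a subgroup as in Lemma~\ref{lem:schottky}.

We now choose a $\Gamma_1$-invariant tree $T'$ with a $\Gamma_1$-invariant positive weight. In case (5), take $T'=T$ with the lift of $\omega$. In case (2), let $T_0$ be the convex hull of a $\Gamma_1$-orbit, which is countable. Prune $T$ around $T_0$, taking $X'=X$ when $X$ is countable and $X'$ countably infinite otherwise. Since $\Gamma_1$ acts freely, both the sets $X'$ and a positive weight on $T'$ can be chosen invariantly.

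In either case $T'$ is infinite, and it is flat or a core by Lemma~\ref{lem:prune}. Let $M$, $\tau$, $v$ and $p$ be given by Proposition~\ref{prop:factor} for $T'$. The group $\Gamma_1$ scales $\tau$ through a character, so $[\Gamma_1,\Gamma_1]$ preserves $\tau$. The image of $[\Gamma_1,\Gamma_1]$ in $G$ is still nonamenable. Choose a finitely generated subgroup $\Gamma_0\leq[\Gamma_1,\Gamma_1]$ with nonamenable image in $G$. It is free, with basis $\gamma_1,\dots,\gamma_k$, and $k\geq2$.

\smallskip
\emph{Step 3: a covariant representation.}
Let $H=L^2(M,\tau)p$, and let $\xi\in H$ be the unit vector $\tau(p)^{-1/2}p$. Let $\pi$ be the representation of $C^*(T)$ on $H$ obtained from the map $C^*(T)\to C^*(T')\to M$ and left multiplication. In case (5) it factors through $C^*_\omega(T)$.

Choose partial isometries $a_i\in M$ with $a_ia_i^*=p$ and $a_i^*a_i=\alpha_{\gamma_i}(p)$. The formula
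\[
U_{\gamma_i}\zeta=\alpha_{\gamma_i}(\zeta)\,a_i^*,\qquad\zeta\in H,
\]
defines a unitary on $H$ that implements $\alpha_{\gamma_i}$ on $M$. As $\Gamma_0$ is free, these unitaries extend to a representation $U$ of $\Gamma_0$, and $(\pi,U)$ is covariant.

The operator $a_iU_{\gamma_i}$ restricts to a unitary of $pH$ that fixes $\xi$. Multiplying these operators and their adjoints, we obtain for every $\gamma\in\Gamma_0$ a contraction $a_\gamma\in pM\alpha_\gamma(p)$ with $a_\gamma U_\gamma\xi=\xi$. By Kaplansky's density theorem,
\begin{equation}\label{eq:sup}
\sup\big\{|\langle\pi(x)U_\gamma\xi,\xi\rangle|:x\in P_vC^*(T)P_{\gamma v},\ \|x\|\leq1\big\}=1\qquad(\gamma\in\Gamma_0).
\end{equation}

Let $\phi$ be a positive definite function on $\Gamma_0$ with $\phi(1)=1$. Define a state on $C^*(T)\rtimes\Gamma$ by
\[
\psi_\phi(xu_\gamma)=
\begin{cases}
\phi(\gamma)\langle\pi(x)U_\gamma\xi,\xi\rangle&\text{if }\gamma\in\Gamma_0,\\
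0&\text{otherwise.}
\end{cases}
\]
It is the expectation onto $C^*(T)\rtimes\Gamma_0$ followed by a vector state of $(\pi\otimes1,U\otimes U^\phi)$, where $U^\phi$ is the GNS representation of $\phi$. Take $\Xi$ and $q$ as in Proposition~\ref{prop:Xi}, with $v\in V$. Since $\psi_\phi(P_v)=1$, the functional $\psi_\phi\circ\Xi$ is a state on $C^*(K)\rtimes G$.

\smallskip
\emph{Step 4: the contradiction in case {\upshape(2)}.}
Take $\phi=1$. For $x\in P_vC^*(T)P_{\gamma v}$ we have $xu_\gamma=\Xi(\bar xu_{\bar\gamma})$ for some $\bar x\in C^*(K)$, and $\|\bar x\|=\|x\|$ because $\Xi$ is isometric. By \eqref{eq:sup} and Lemma~\ref{lem:kesten}, the image of $\Gamma_0$ in $G$ is amenable. This contradicts the choice of $\Gamma_0$.

\smallskip
\emph{Step 5: the contradiction in case {\upshape(5)}.}
Put $N_0=N\cap\Gamma_0$, and let $\Sigma_n$ be the spheres of $\Gamma_0$. By (F2) there is $0<\rho<1$ such that
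\begin{equation}\label{eq:rho}
\sum_{\gamma\in N_0}\rho^{2|\gamma|}<\infty\qquad\text{and}\qquad\rho^2(2k-1)>1.
\end{equation}
Let $\phi(\gamma)=\rho^{|\gamma|}$, which is positive definite by (F1).

By (F3), $\phi|_{N_0}$ is a coefficient of the regular representation of $N_0$. So the restriction of $\psi_\phi$ to $C^*(T)\rtimes N_0$ is a vector state of $(\pi\otimes1,U\otimes\lambda)$. By Fell's absorption principle it factors through $C^*_\omega(T)\rtimes_rN_0$. Composing with the expectation onto this subalgebra, we see that the restriction of $\psi_\phi$ to $C^*(T)\rtimes N$ factors through $C^*_\omega(T)\rtimes_rN$.

The restriction of $\Xi$ to $C^*(K)$ is the map of Proposition~\ref{prop:Xi} for the group $N$ in place of $\Gamma$. By that proposition, $\psi_\phi\circ\Xi$ vanishes on the kernel $J$ of $C^*(K)\to C^*_\omega(K)$. By the Cauchy--Schwarz inequality it vanishes on $xu_g$ for all $x\in J$ and $g\in G$. It therefore factors through $C^*_\omega(K)\rtimes G$, which equals $C^*_\omega(K)\rtimes_rG$ by hypothesis. Applying Proposition~\ref{prop:Xi} once more, we get
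\[
|\psi_\phi(y)|\leq\|y\|_{C^*_\omega(T)\rtimes_r\Gamma}\qquad\text{for all }y\in q(C^*(T)\rtimes\Gamma)q.
\]

Apply this to $y=\sum_{\gamma\in\Sigma_n}x_\gamma u_\gamma$, where $x_\gamma\in P_vC^*(T)P_{\gamma v}$ are contractions with $\langle\pi(x_\gamma)U_\gamma\xi,\xi\rangle$ arbitrarily close to $1$. These exist by \eqref{eq:sup}. From \eqref{eq:dom} and (F1) we obtain
\[
\rho^n|\Sigma_n|\leq\Big\|\sum_{\gamma\in\Sigma_n}\lambda_\gamma\Big\|\leq(n+1)|\Sigma_n|^{1/2}\qquad(n\geq1).
\]
Since $|\Sigma_n|=2k(2k-1)^{n-1}$, this forces $\rho^2(2k-1)\leq1$, contradicting \eqref{eq:rho}.
\end{proof}

\section{Comparing the full and reduced algebras}\label{sec:compare}

\subsection{Nuclearity and the coactions of a labeling}
Let $K$ be a connected flat graph. Every vertex projection is full in $C^*(K)$, and contracting a spanning tree identifies its corner with $C^*(\pi_1(K))$. Let $K$ be dihedral, with choices $X$ and $Y$. Then $P_{s(X)}$ is full, and its corner is $\C^2*\C^2=C^*(\Z_2*\Z_2)$. In both cases Lemma~\ref{lem:words} shows that the expectation of the uniform weight restricts to the canonical trace of the group algebra. Consequently, if $K$ is elementary, then $C^*(K)$ is nuclear and $P$ is faithful on it.

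\begin{proof}[Proof of Theorem~\ref{thm:nuclear}]
Write $A=C^*(E,C)$. Clearly (1) implies (2) and (4). Also (5) implies (2), because $C^*_r(E,C)$ is exact \cite[Remark 3.10]{AG}.

(3)$\Rightarrow$(1). Let $I$ be the ideal generated by the vertex projections of the terminal blocks. By Lemma~\ref{lem:corner}, the direct sum of the algebras of these blocks is a full corner of $I$. So $I$ is nuclear. The quotient $A/I$ is generated by a Cuntz--Krieger $W$-family, so it is nuclear too. Hence $A$ is nuclear.

(3)$\Rightarrow$(5). Put $J=\ker\Lambda$ and $B=\bigoplus_KC^*(K)\subseteq A$, the sum being over all blocks. We have seen that $J\cap B=0$. Let the circle act on $A$ by fixing $B$ and multiplying $S_a$ by $z$ for $a\in W^1$. This action preserves $P$ and hence $J$. It suffices to show that $J$ meets the fixed-point algebra trivially.

Let $\Pi_n$ consist of the paths in $W$ of length $n$ and the shorter ones that end in a sink of $W$. The graph $W$ is row-finite, so the projections $S_\mu S_\mu^*$, $\mu\in\Pi_n$, are orthogonal and sum strictly to $1$. Put
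\[
A_n=\overline{\operatorname{span}}\{S_\mu xS_\nu^*:\mu,\nu\in\Pi_n,\ |\mu|=|\nu|,\ x\in B\}.
\]
These $C^*$-algebras increase with $n$. By Lemma~\ref{lem:corner} their union is dense in the fixed-point algebra. If $y\in J\cap A_n$, then $S_\mu^*yS_\nu\in J\cap B=0$ for all $\mu,\nu\in\Pi_n$, so $y=0$. It follows that $J=0$.

(4)$\Rightarrow$(3). A non-elementary block $K$ is terminal, so $C^*_r(K)$ is nuclear by Lemma~\ref{lem:corner}. If $K$ is flat, this algebra has the corner $C^*_r(\pi_1(K))$ with $\pi_1(K)$ nonabelian free, which is impossible. If $K$ is a core with universal cover $T$, then $C^*_r(T)\rtimes_r\pi_1(K)$ is nuclear by Theorem~\ref{thm:duality}. So $C^*_r(T)$ is nuclear and $M$ is injective, contrary to Proposition~\ref{prop:factor}.

(2)$\Rightarrow$(3). By Lemma~\ref{lem:corner} it suffices to show that $C^*(K)$ is not exact when the block $K$ is not elementary. This is clear if $K$ is flat. If $K$ is a core with universal cover $T$, then $C^*(T)$ embeds in $C^*(K)\otimes\K$ by Theorem~\ref{thm:duality}, so we may treat $T$ instead. If $T$ has an uncountable choice, prune around its source, replacing all uncountable choices by countably infinite subsets. By Lemma~\ref{lem:prune} this gives a quotient of $C^*(T)$ that is again the algebra of a non-dihedral core. We may thus assume that $T$ has a positive weight.

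Take $v$, $T_1$, $T_2$ as in Lemma~\ref{lem:branches}, and put $B_i=P_vC^*(T_i)P_v$. Unital representations of $B_1$ and $B_2$ on one Hilbert space $H$ induce representations of $C^*(T_i)$ on spaces $H\oplus H_i$, in which $P_v$ is the projection onto $H$. These combine to a representation of $C^*(T)$ on $H\oplus H_1\oplus H_2$. Therefore the full unital free product $B_1*B_2$ embeds in $C^*(T)$.

Pruning $T_2$ around $v$ with all $X'$ singletons gives a flat tree, so $B_2$ has a character. In particular $B_2\not\cong M_2(\C)$. Since $\dim B_2\geq3$, it contains a commutative unital $C^*$-subalgebra $C_2$ of dimension at least $3$. Likewise $B_1$ contains such a subalgebra $C_1$ of dimension at least $2$. Now $C_1*C_2$ embeds in $B_1*B_2$ by \cite[Proposition 2.2]{ADEL}, and it maps onto $\C^2*\C^3=C^*(\Z_2*\Z_3)$. The last algebra contains the full $C^*$-algebra of a nonabelian free group. Hence $C^*(T)$ is not exact.
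\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coactions}]
The covering $E\times_cG\to E$ preserves and reflects activity. So the blocks of the skew product are the components of the preimages of the blocks $K$ of $E$. For $v\in K^0$, the component of $(v,1)$ has stabilizer $c(\pi_1(K,v))$, and its fundamental group is the kernel of $c$ on $\pi_1(K,v)$. The other components over $K$ are translates of this one.

A coaction on $A$ is maximal when the canonical map from the full double crossed product onto $A\otimes\K(\ell^2G)$ is injective. It is normal when this map identifies $A\otimes\K(\ell^2G)$ with the reduced double crossed product. Thus a maximal coaction is normal, and a normal coaction is maximal, exactly when its dual action has weak containment. Parts (1) and (2) now follow from \eqref{eq:skew}, Proposition~\ref{prop:coaction} and Theorem~\ref{thm:main}.

Since $\delta_c^r$ is normal, it is the normalization of $\delta_c$ exactly when $\Lambda\rtimes G$ is injective. This map is the canonical surjection for the skew product. By Theorem~\ref{thm:nuclear}, it is injective exactly when the blocks of the skew product are elementary. A component over a core $K$ is elementary exactly when $K$ is dihedral. A component over a flat block $K$ is elementary exactly when the kernel of $c$ on $\pi_1(K)$ is cyclic. A nonabelian free group has no nontrivial cyclic normal subgroup, and (3) follows.
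\end{proof}

\subsection{Some examples}

\begin{example}\label{ex:ordinary}
In a trivially separated graph no edge $e^*$ is active, so all blocks are flat. Each vertex emits at most one edge of its block. Hence the stabilizer of a block fixes a sink of the block, a finite cycle, or an end of a tree. In each case it is amenable if the vertex stabilizers are. So for ordinary graphs, condition (3) of Theorem~\ref{thm:main} says that all vertex stabilizers are amenable. This is the criterion obtained in \cite{CN} for the groupoids of pseudo-free self-similar actions.
\end{example}

\begin{example}
Let $E(m,n)$ have two vertices $v,w$ and edges from $v$ to $w$ separated as $\{e_1,\dots,e_n\}$ and $\{f_1,\dots,f_m\}$. If $m,n\geq2$, this graph is a core. Then $\delta_c$ is normal, and $\delta_c^r$ is maximal, exactly when the elements $c(e_i)c(f_j)^{-1}$ generate an amenable group. For no labeling is $\delta_c^r$ the normalization of $\delta_c$. If $m=1<n$, then $W^1=\{e_1,\dots,e_n,f_1^*\}$ and both vertices are transit vertices. In this case $\delta_c$ is normal for every labeling.
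\end{example}

\begin{example}
Let $G$ be generated by $g_1,\dots,g_n$, and separate its Cayley graph $E_G$ into singletons. This graph is a single flat block, whose fundamental group is the kernel of $\F_n\to G$. By Theorem~\ref{thm:main}, the canonical surjection
\[
C^*_r(E_G)\rtimes G\to C^*_r(\F_n)\otimes\K(\ell^2G)
\]
is injective if and only if $G$ is amenable.
\end{example}

\begin{thebibliography}{99}

\bibitem{AD} C. Anantharaman-Delaroche, \emph{Syst\`emes dynamiques non commutatifs et moyennabilit\'e}, Math. Ann. \textbf{279} (1987), 297--315.

\bibitem{ABD} P. Ara, A. Buss and A. Dalla Costa, \emph{Free actions of groups on separated graph $C^*$-algebras}, arXiv:2204.06965.

\bibitem{AG} P. Ara and K. R. Goodearl, \emph{$C^*$-algebras of separated graphs}, J. Funct. Anal. \textbf{261} (2011), 2540--2568.

\bibitem{ADEL} S. Armstrong, K. Dykema, R. Exel and H. Li, \emph{On embeddings of full amalgamated free product $C^*$-algebras}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2019--2030.

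\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{BEW} A. Buss, S. Echterhoff and R. Willett, \emph{Amenability and weak containment for actions of locally compact groups on $C^*$-algebras}, Mem. Amer. Math. Soc. \textbf{301} (2024), no. 1513.

\bibitem{CN} J. Christensen and S. Neshveyev, \emph{The ideal structure of Exel--Pardo algebras and their higher rank analogues}, arXiv:2605.23728.

\bibitem{Co} J. M. Cohen, \emph{Cogrowth and amenability of discrete groups}, J. Funct. Anal. \textbf{48} (1982), 301--309.

\bibitem{Di} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{Du} B. L. Duncan, \emph{When universal edge-colored directed graph $C^*$-algebras are exact}, arXiv:1307.5801.

\bibitem{Gr} R. I. Grigorchuk, \emph{Symmetrical random walks on discrete groups}, in: Multicomponent random systems, Dekker, 1980, 285--325.

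\bibitem{Ha} U. Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

\bibitem{Iv} N. A. Ivanov, \emph{On the structure of some reduced amalgamated free product $C^*$-algebras}, Internat. J. Math. \textbf{22} (2011), 281--306.

\bibitem{KQR} S. Kaliszewski, J. Quigg and I. Raeburn, \emph{Skew products and crossed products by coactions}, J. Operator Theory \textbf{46} (2001), 411--433.

\bibitem{KP} A. Kumjian and D. Pask, \emph{$C^*$-algebras of directed graphs and group actions}, Ergodic Theory Dynam. Systems \textbf{19} (1999), 1503--1519.

\bibitem{Lo1} M. Lolk, \emph{Exchange rings and real rank zero $C^*$-algebras associated with finitely separated graphs}, arXiv:1705.04494.

\bibitem{Lo2} M. Lolk, \emph{On nuclearity and exactness of the tame $C^*$-algebras associated with finitely separated graphs}, arXiv:1705.04500.

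\bibitem{Ok} R. Okayasu, \emph{Free group $C^*$-algebras associated with $\ell_p$}, Internat. J. Math. \textbf{25} (2014), 1450065.

\bibitem{OS} N. Ozawa and Y. Suzuki, \emph{On characterizations of amenable $C^*$-dynamical systems and new examples}, arXiv:2011.03420.

\bibitem{PV} I. Pays and A. Valette, \emph{Sous-groupes libres dans les groupes d'automorphismes d'arbres}, Enseign. Math. (2) \textbf{37} (1991), 151--174.

\bibitem{Ue} Y. Ueda, \emph{Factoriality, type classification and fullness for free product von Neumann algebras}, Adv. Math. \textbf{228} (2011), 2647--2671.

\end{thebibliography}

\end{document}
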